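\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Jb}{\mathcal{J}}

\begin{document}

\title{Exact Criterion for the Floquet Skin Effect in Dissipative Optical Lattices at Arbitrary Driving Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic on-site drive combined with staggered loss can generate the non-Hermitian skin effect in a lattice with reciprocal tunneling. For continuous drives, this conclusion has rested on high-frequency expansions and finite-size numerics. Here we prove it for the open chain at every frequency, tunneling rate and loss rate. For any waveform whose two bond phases have a time-asymmetric cross-correlation, an extensive number of Floquet states are exponentially localized, for all but countably many driving amplitudes. Averaged over the amplitude, these states make up at least half of the spectrum. For the harmonic protocol of Cai, Liu and Yang, with driving phase $\phi$, the effect occurs if and only if $\cos\phi\neq0$, again up to countably many amplitudes. For weak tunneling we obtain the skin exponent in closed form at any ratio of loss to frequency. It shows that, at fixed phase, the amplitude can reverse the direction of localization, and that at a special amplitude the skin length tends to zero with the tunneling rate.
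\end{abstract}

\maketitle

\section{Introduction}

Opening the boundary of a non-Hermitian lattice can push an extensive number of eigenstates to the ends of the sample. This non-Hermitian skin effect (NHSE) is well understood for static chains with finite-range hopping. There, the open-boundary spectrum follows from a polynomial characteristic equation \cite{SS,YW,YM}, and skin modes are tied to the winding of the periodic-boundary spectrum \cite{ZYF,OKSS}.

Asymmetric hopping \cite{HN} is hard to produce with atoms, which makes schemes based on on-site loss attractive \cite{YY,Liang}. Periodic driving \cite{Eckardt} allows such schemes in simple lattices, as proposed for photonic and acoustic arrays \cite{Ke,Li,Shu} and observed with light \cite{Sun,Lin}. For ultracold atoms, Cai, Liu and Yang \cite{CLY} proposed a chain with loss on every second site, a modulated tilt and a modulated superlattice. They found skin modes numerically at the driving phases $\phi=0$ and $\pi$, and explained them with a first-order high-frequency Hamiltonian.

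The static theory does not settle what happens at general frequency. The Floquet operator has infinite range, and that of the open chain is not a truncation of the bulk one. Shu, Zhang and Sun \cite{Shu} computed a generalized Brillouin zone numerically and noted that a time-reflection symmetry forbids the effect. Wang \cite{Wang} showed that the relative phase of two drives can remove such a constraint, and demonstrated the resulting skin modes numerically. Most recently, Hu \emph{et al.}\ \cite{Hu} developed a non-Bloch theory for arbitrary frequency, and found that a boundary drive alone can reconstruct the bulk spectrum. Their theory is formulated for boundary drives and for bulk drives whose Bloch Hamiltonians commute at different times. The drive of Ref.~\cite{CLY} is not of this type, since its nonreciprocity comes from the commutators. To our knowledge, there has been no proof of the NHSE for a continuous drive of this kind.

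In this paper, we give such a proof, for general waveforms and with no restriction on frequency, tunneling or loss. For the model of Ref.~\cite{CLY} it determines the phase diagram up to countably many amplitudes. The argument uses neither an effective Hamiltonian nor a generalized Brillouin zone. It rests on the fact that an open chain carries no biorthogonal current. We also calculate the skin length for weak tunneling.

Section~\ref{sec:model} introduces the model, states the criterion and explains its mechanism. Section~\ref{sec:length} treats the skin length and its control by the amplitude. Section~\ref{sec:conc} concludes. The Appendices contain the detailed proofs.

\section{Driven Chain with Staggered Loss}
\label{sec:model}

\subsection{Model and Floquet Discriminant}

We consider one particle on an open chain of $2N$ sites,
\begin{align}
\mathcal H(t)={}&-J\sum_j(c^\dagger_{j+1}c_j+\text{H.c.})-i\lambda\sum_jn_{2j}\notag\\
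&+F\sum_j\big[jf_1(t)+(-1)^jf_2(t)\big]n_j .
\end{align}
Here $J,\lambda>0$, and $f_{1,2}$ are bounded real waveforms with zero mean and period $T=2\pi/\omega$. We pass to the rotating frame and add the constant $i\gamma$, with $\gamma=\lambda/2$. Neither step changes the normalized densities. The amplitudes $\psi_n=(A_n,B_n)^T$ in cell $n=1,\dots,N$ then obey
\begin{equation}\label{eom}
\begin{split}
i\dot A_n&=i\gamma A_n+u^*B_n+vB_{n-1},\\
i\dot B_n&=-i\gamma B_n+uA_n+v^*A_{n+1},
\end{split}
\end{equation}
with $B_0=A_{N+1}=0$ and
\begin{equation}
u=-Je^{iF\theta_1},\quad v=-Je^{iF\theta_2},\quad \dot\theta_{1,2}=f_1\pm2f_2 .
\end{equation}
The harmonic drive of Ref.~\cite{CLY} has $f_1=\cos(\omega t+\phi)$ and $f_2=\frac12\sin\omega t$. After a shift of the time origin,
\begin{equation}\label{harm}
\begin{gathered}
F\theta_1=a\sin\omega t,\qquad F\theta_2=b\cos\omega t,\\
a+ib=\sqrt2\,\alpha\, e^{i(\phi/2+\pi/4)},\qquad \alpha=\sqrt2F/\omega ,
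\end{gathered}
\end{equation}
so that $ab=\alpha^2\cos\phi$.

For waves $\psi_n\propto\beta^n$, Eq.~\eqref{eom} reduces to the Hamiltonian
\begin{equation}
h(\beta,t)=\begin{pmatrix}i\gamma&u^*+v/\beta\\ u+v^*\beta&-i\gamma\end{pmatrix}.
\end{equation}
Its one-period propagator $U(\beta)$ has unit determinant. The bulk spectrum is therefore fixed by the discriminant $\Delta(\beta)=\tr U(\beta)$, which is holomorphic on $\mathbb C^*=\mathbb C\setminus\{0\}$:
\begin{equation}\label{char}
\det[U(\beta)-z]=z\,[w-\Delta(\beta)],\qquad w=z+z^{-1}.
\end{equation}
Also, $U(\beta)+U(\beta)^{-1}$ equals $\Delta(\beta)$ times the identity. We call the closed curve $\Delta(e^{ik})$ the Bloch loop.

Let $U_N$ be the Floquet operator of the open chain. Its eigenvalues $z_1,\dots,z_{2N}$, called multipliers, are counted with algebraic multiplicity. The numbers $w_i=z_i+z_i^{-1}$ are the eigenvalues of $D_N=U_N+U_N^{-1}$, and lie in a disc independent of $N$.

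We call $z$ a $(\kappa,C)$-\emph{skin multiplier} if all its eigenvectors satisfy
\begin{equation}\label{skin}
|\psi_n|\le Ce^{-\kappa d_n}\|\psi\|,\qquad d_n=\min(n,N+1-n).
\end{equation}
Let $\rho_N(\kappa,C)$ be the fraction of such multipliers. The NHSE \emph{occurs} if $\liminf_N\rho_N>0$ for some $\kappa,C>0$. It is \emph{absent} if $\rho_N\to0$ for all $\kappa,C>0$.

Generically this is also a count of distinct states. At $F=0$ the multipliers are $e^{\pm iE_jT}$, with $E_j^2=4J^2\cos^2\frac{\pi j}{2N+1}-\gamma^2$, and they are distinct for all but countably many $J$. For such $J$, analyticity keeps them distinct for all but countably many $F$.

\subsection{Criterion for the Skin Effect}

The drive enters the criterion only through the cross-correlation of its bond phases,
\begin{equation}
\mathcal G(\tau)=\int_0^T\theta_1(s+\tau)\,\theta_2(s)\,ds .
\end{equation}

\begin{theorem}\label{thm1}
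Fix any $J,\lambda,\omega>0$ and any waveforms.

(a) If $\mathcal G$ is not an even function, the NHSE occurs for all $F$ outside a countable set.

(b) In that case, for every compact interval $I\subset(0,\infty)$ and every $\delta_0>0$, there are $\kappa,C>0$ such that the average of $\rho_N(\kappa,C)$ over $F\in I$ exceeds $\frac12-\delta_0$ for all large $N$.

(c) If $\theta_1$ and $\theta_2$ are both even about a common instant, or if $\theta_1=\theta_2$, the NHSE is absent for all $F$ outside a countable set.
\end{theorem}

The case $\theta_1=\theta_2$ is lattice shaking alone, which thus does not suffice for any waveform. For the harmonic drive,
\begin{equation}
F^2\mathcal G(\tau)=\tfrac12T\alpha^2\cos\phi\,\sin\omega\tau .
\end{equation}
If $\cos\phi=0$, one of the phases in Eq.~\eqref{harm} vanishes and the other is even about its extrema, so part (c) applies. This gives the phase diagram.

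\begin{corollary}
For the harmonic drive, fix any $J,\lambda,\omega>0$ and any $\phi$. For all amplitudes outside a countable set, the NHSE occurs if and only if $\cos\phi\ne0$.
\end{corollary}

\subsection{Mechanism of Localization}

Let $Z$ be the set of $w$ for which $\Delta(\beta)=w$ has at least two roots on $|\beta|=1$, counted with multiplicity. These are the self-intersections and singular points of the Bloch loop.

For $w\notin Z$, at most one Bloch wave can propagate through the bulk. If both the right and the left eigenvector contained this wave, they would carry a nonzero biorthogonal current, which the open ends forbid. One of them must therefore be localized. Moreover, a mirror symmetry of Eq.~\eqref{eom} turns left eigenvectors at $z$ into right eigenvectors at $1/z$. Appendix~\ref{app:current} makes this argument precise, with the following result.

\begin{proposition}\label{prop1}
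The multipliers $z$ and $1/z$ have equal multiplicities. For each compact set $\mathcal K$ disjoint from $Z$, there are $\kappa,C>0$, independent of $N$, with the following property. If $z$ is a multiplier and $z+z^{-1}\in\mathcal K$, then $z$ or $1/z$ is a $(\kappa,C)$-skin multiplier. If $\mathcal K$ does not meet the Bloch loop, both are.
\end{proposition}

This is useful when $Z$ is small. In a reciprocal chain the loop retraces itself, and $Z$ is the whole loop. Retracing is detected by the area moments
\begin{equation}
\mathcal A_p=\oint_{|\beta|=1}\Delta^p\,\overline{\Delta}\,d\Delta,\qquad p=0,1,2,\dots,
\end{equation}
which are analogous to the current functionals of Ref.~\cite{ZYF}.

\begin{proposition}\label{prop2}
Suppose that some $\mathcal A_p$ is nonzero, and that $\Delta$ is not a function of $\beta^m$ for any $m\ge2$. Then $Z$ is finite.
\end{proposition}

The proof is in Appendix~\ref{app:loop}. Each $\mathcal A_p$ is analytic in $F$, so it is enough to show that one of them is nonzero for weak driving. For the harmonic drive, Appendix~\ref{app:thm} gives
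\begin{equation}
\operatorname{Im}\Delta(e^{ik})=2\pi\lambda J^2\alpha^2\cos\phi\,
\frac{\sin k\,\sin ET}{E(\omega^2-4E^2)}+O(F^3),
\end{equation}
where
\begin{equation}\label{Ek}
E^2=4J^2\cos^2(k/2)-\gamma^2 .
\end{equation}
The drive thus opens the loop at every frequency. The same Appendix shows that the $w_i$ do not all collect near $Z$, and completes the proof of Theorem~\ref{thm1}.

\subsection{Localization of the Whole Spectrum}

A stronger conclusion holds when the loop has no self-intersections.

\begin{theorem}\label{thm2}
Suppose that $\Delta$ is one-to-one on $|\beta|=1$, with $\Delta'\ne0$ there. Then there are $\kappa,C>0$ such that all multipliers, except for a number bounded independently of $N$, are $(\kappa,C)$-skin multipliers.
\end{theorem}

\begin{proof}
The map $\Delta$ is conformal on a thin annulus around the unit circle. It therefore sends some nearby circle $|\beta|=r$ strictly inside the loop. By Lemma~\ref{lem2} of Appendix~\ref{app:count}, all but boundedly many $w_i$ lie in a fixed compact subset of the interior of the loop. The last statement of Proposition~\ref{prop1} applies to this subset.
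\end{proof}

\section{Skin Length and Its Control by the Driving Amplitude}
\label{sec:length}

We now fix $\lambda T$, fix the phases $F\theta_{1,2}$ as functions of $\omega t$, and expand in $\varepsilon=JT$. The ratio $\lambda/\omega$ is arbitrary. Appendix~\ref{app:weak} shows that
\begin{equation}\label{Dexp}
\Delta=2\cosh\gamma T-\varepsilon^2(t_0+t_R\beta^{-1}+t_L\beta)+O(\varepsilon^4),
\end{equation}
where $t_0$ is a constant and
\begin{equation}\label{tR}
t_R=\frac{e^{\gamma T}}{J^2T^2}\int_0^T\!\!\int_0^Te^{-\lambda\tau}\,v(s+\tau)\,u(s)\,d\tau\,ds .
\end{equation}
The coefficient $t_L$ is obtained by replacing $v(s+\tau)u(s)$ with $u^*(s+\tau)v^*(s)$.

\begin{theorem}\label{thm3}
Suppose $|t_R|>|t_L|$, and let $\kappa_0=\frac12\ln|t_R/t_L|\in(0,\infty]$. Given $0<\kappa_-<\kappa_0$, the following holds for all sufficiently small $\varepsilon>0$. Except for a number of multipliers bounded independently of $N$, every eigenvector obeys
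\begin{equation}\label{right}
|\psi_n|\le Ce^{-\kappa_-(N-n)}|\psi_N| ,
\end{equation}
with $C$ independent of $N$. If $\kappa_0<\kappa_+<\infty$, then for sufficiently small $\varepsilon$ one also has $|\psi_n|\le Ce^{\kappa_+n}|\psi_1|$. For $|t_R|<|t_L|$ the two ends are exchanged.
\end{theorem}

The two bounds identify $\kappa_0$ as the limiting skin exponent per unit cell. For the harmonic drive, the integrals can be evaluated in terms of Bessel functions $\Jb_m$:
\begin{equation}\label{kappa}
t_{R,L}=\frac{2\sinh\gamma T}{T}(P\pm Q),\quad
\kappa_0=\frac12\ln\left|\frac{P+Q}{P-Q}\right|,
\end{equation}
\begin{align}
P&=\frac{\Jb_0(a)\Jb_0(b)}{\lambda}
+2\lambda\!\!\sum_{m=2,4,\dots}\!\!(-1)^{\frac m2}\frac{\Jb_m(a)\Jb_m(b)}{\lambda^2+m^2\omega^2},\label{P}\\
Q&=2\omega\!\!\sum_{m=1,3,\dots}\!\!(-1)^{\frac{m-1}2}\frac{m\,\Jb_m(a)\Jb_m(b)}{\lambda^2+m^2\omega^2}.\label{Q}
\end{align}
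The states lie at the right end if $PQ>0$, and at the left end if $PQ<0$.

Changing $\phi$ from $0$ to $\pi$ reverses the sign of $Q$. This is the phase control found in Ref.~\cite{CLY}. Equation~\eqref{kappa} reveals two further effects at fixed phase. Let $j_0\approx2.405$ be the first zero of $\Jb_0$.

\begin{corollary}\label{cor2}
Let $\phi=0$ and fix any $\lambda/\omega>0$.

(a) There is $\alpha_*\in(0,j_0)$ at which $t_L=0$ and $t_R\neq0$. At this amplitude, Eq.~\eqref{right} holds with any prescribed $\kappa_-$ once $JT$ is small enough.

(b) For sufficiently small $JT$, the states of Theorem~\ref{thm3} lie at the right end for a given small $\alpha>0$, and at the left end for $\alpha=j_0$.
\end{corollary}

At $\alpha_*$ the effective hopping is unidirectional to leading order, although the loss is finite and static. The reversal in part (b) comes from the even harmonics in Eq.~\eqref{P}, which the effective Hamiltonian of Ref.~\cite{CLY} does not contain.

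Finally, consider the limit studied in that work: $\omega\to\infty$ at fixed $J$, $\lambda$ and $\alpha$, with $\phi=0$ or $\pi$. Take $0<\alpha<j_0$. Then $t_R+t_L$ and $(t_R-t_L)/\lambda T$ have nonzero limits (Appendix~\ref{app:weak}). The discriminant is real on the unit circle when $\lambda=0$, so the remainder in Eq.~\eqref{Dexp} has imaginary part $O(\lambda T\varepsilon^4)$, as does its $k$ derivative. After translating the loop and rescaling the real and imaginary axes separately, the loop therefore converges to a circle in the $C^1$ norm. Theorem~\ref{thm2} then proves that, at all sufficiently high frequencies, all but boundedly many states are skin modes.

\section{Conclusion}
\label{sec:conc}

We have proved that a driven chain with reciprocal tunneling and staggered loss exhibits the NHSE at arbitrary frequency, under an explicit condition on the waveforms. For the harmonic drive the condition is $\cos\phi\neq0$, and it is also necessary. For weak tunneling we derived the skin exponent, a unidirectional working point and an amplitude-driven reversal. These require only a change of parameters in the setup proposed in Ref.~\cite{CLY}.

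The results have limits. We have not determined whether the countable sets of excluded amplitudes contain true exceptions. The fraction one half is a lower bound on an average, and we do not claim that it is sharp. The formula for the skin exponent holds in the limit $JT\to0$. Disorder, interactions and coupled chains are not treated.

\appendix

\section{Locality and Counting of Multipliers}
\label{app:count}

Below, $C$ and $c$ are positive constants independent of $N$. Write $U(\beta)=\sum_sU_{(s)}\beta^s$. The Floquet operator $U_\infty$ of the infinite chain has the $2\times2$ blocks $(U_\infty)_{mn}=U_{(n-m)}$. For $1\le m,n\le N$, let
\[
\ell_{mn}=\min(m+n,\,2N+2-m-n)\ge|m-n| .
\]

\begin{lemma}\label{lem1}
For every integer $q$ and every $R>0$, the blocks of $U_N^q$ and $U_\infty^q$ are bounded by $Ce^{-R|m-n|}$, and those of $U_N^q-U_\infty^q$ by $Ce^{-R\ell_{mn}}$.
\end{lemma}

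\begin{proof}
Expand in the tunneling. The Dyson term with $s$ hops has norm at most $e^{\gamma|q|T}(2J|q|T)^s/s!$. A path from cell $n$ to cell $m$ needs at least $|m-n|$ hops. The two series differ only by paths that visit cell $0$ or cell $N+1$, and these need at least $\ell_{mn}$ hops.
\end{proof}

The same bound holds for a part of a period. Hence a change of the time origin affects only the constant $C$ in Eq.~\eqref{skin}.

Let $K_r$ be the image of $|\beta|=r$ under $\Delta$, together with the bounded components of its complement.

\begin{lemma}\label{lem2}
(i) For each integer $p\geq0$,
\[
\lim_{N\to\infty}\frac1{2N}\sum_iw_i^p=\mu_p\equiv\int_{-\pi}^{\pi}\Delta(e^{ik})^p\,\frac{dk}{2\pi}.
\]
(ii) For each $r>0$, the number of $w_i$ outside a given neighborhood of $K_r$ is bounded independently of $N$.
\end{lemma}

\begin{proof}
For a polynomial $\pi$, write $\pi(D_N)=\mathsf T+\mathsf B$, where $\mathsf T$ is the block Toeplitz matrix with scalar symbol $\pi(\Delta)$. By Lemma~\ref{lem1}, the trace norm $\|\mathsf B\|_1$ is bounded. Taking the trace gives (i).

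Now conjugate by $\operatorname{diag}(r^{-n})$. This multiplies the block $(m,n)$ by $r^{n-m}$, so $\|\mathsf B\|_1$ stays bounded, while $\|\mathsf T\|\le M=\max_{K_r}|\pi|$. In an orthonormal basis that triangularizes the conjugated $D_N$, the diagonal entries of $\mathsf T+\mathsf B$ are the $\pi(w_i)$. Hence
\[
\sum_i\max\{|\pi(w_i)|-M,\,0\}\le\|\mathsf B\|_1\le C .
\]
By Runge's theorem, each point outside $K_r$ has a neighborhood on which $|\pi|>M+1$ for some $\pi$. The $w_i$ lie in a fixed disc, so finitely many such neighborhoods suffice for (ii).
\end{proof}

Let $\nu_N$ be the empirical distribution of the $w_i$. If $\Delta$ is real on the unit circle, then every limit of $\nu_N$ lives on a real segment by (ii), and is determined by its moments (i). Thus
\begin{equation}\label{real}
\nu_N\to\nu=\text{the distribution of }\Delta(e^{ik}),
\end{equation}
with $k$ uniform. If $\Delta$ is not constant, $\nu$ has no atoms.

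\section{Conservation of the Biorthogonal Current}
\label{app:current}

Here we prove Proposition~\ref{prop1}.

\emph{Pairing.} Let $(A_n,B_n)$ solve Eq.~\eqref{eom}, and let $H$ be the matrix of that equation. Substitution shows that the row vector
\begin{equation}\label{mirror}
\chi_n=(B_{N+1-n},\,-A_{N+1-n})
\end{equation}
solves $-i\dot\chi=\chi H$, including the boundary conditions. The product of $\chi$ with any solution of Eq.~\eqref{eom} is conserved. Hence $U_N^T\Omega U_N=\Omega$, where $\Omega$ is the signed reflection in Eq.~\eqref{mirror}. It follows that $z$ and $1/z$ have equal multiplicities. It also follows that $\Omega$ maps the right eigenvectors at $1/z$ onto the left eigenvectors at $z$, preserving the bound \eqref{skin}.

\emph{Bulk form of the eigenvectors.} By compactness, it suffices to treat $w$ near a point $w_0\notin Z$. Choose $\kappa>0$ so that the annulus $|\ln|\beta||\le\kappa$ contains no root of $\Delta=w_0$, except possibly one simple root on the unit circle. For $w$ near $w_0$, the annulus then contains at most one root $\beta_*$ of $\Delta=w$. Both $|\Delta'(\beta_*)|$ and the values of $|\Delta-w|$ on the boundary circles are bounded below.

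Let $\psi$ be a normalized eigenvector at $z$, extended by zero, and put $f=(U_\infty-z)\psi$. Lemma~\ref{lem1} gives $|f_n|\le C(e^{-R|n|}+e^{-R|n-N|})$ for any $R$. Therefore
\[
\sum_nf_n\beta^{-n}=g_L(\beta)+\beta^{-N}g_R(\beta),
\]
with $g_{L,R}$ holomorphic and uniformly bounded on the annulus. Inverting the transform,
\[
\psi_n=\oint_{|\beta|=e^{-\kappa}}\frac{d\beta}{2\pi i\beta}\,\beta^n\,[U(\beta)-z]^{-1}(g_L+\beta^{-N}g_R).
\]
We move the contour for the second term to $|\beta|=e^{\kappa}$. By Eq.~\eqref{char}, the only possible pole in between is $\beta_*$, and it is simple. With $M=\lfloor N/2\rfloor$, we obtain for all $n\in\mathbb Z$
\begin{equation}\label{bulk}
\psi_n=\beta_*^{\,n-M}\xi+O(e^{-\kappa n}+e^{-\kappa(N-n)}),
\end{equation}
where $[U(\beta_*)-z]\xi=0$. If there is no root, the first term is missing and Eq.~\eqref{skin} follows. This proves the last statement of the proposition.

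The same argument for the transpose shows that a normalized left eigenvector has the form $\chi_n=\beta_*^{\,M-n}\eta$, up to the same error, with $\eta[U(\beta_*)-z]=0$. Put $e_N=e^{-\kappa N/2}$. Both errors are $O(e_Ne^{\kappa|n-M|})$.

\emph{Vanishing current.} Let $\Pi$ project onto the cells $n>M$. Since $\chi$ and $\psi$ have the same eigenvalue,
\begin{align*}
0&=\chi(U_N\Pi-\Pi U_N)\psi\\
&=\Big(\sum_{m\le M<n}-\sum_{n\le M<m}\Big)\chi_m(U_N)_{mn}\psi_n .
\end{align*}
In these sums $\ell_{mn}\ge M$. By Lemma~\ref{lem1}, replacing $U_N$ with $U_\infty$ costs $O(e_N^2)$, and the sums may then be extended over $\mathbb Z$. Now insert the bulk forms. The sums converge because $|m-n|=|m-M|+|n-M|$ and $R$ is arbitrary. Each displacement $s=n-m$ occurs $|s|$ times, with the sign of $s$. The main term is therefore
\[
\sum_ss\,\eta U_{(s)}\beta_*^s\xi=\beta_*\,\eta U'(\beta_*)\xi ,
\]
and we conclude that
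\begin{equation}\label{cur}
|\eta U'(\beta_*)\xi|\le Ce_N(|\xi|+|\eta|+e_N).
\end{equation}

Differentiating Eq.~\eqref{char} at $\beta_*$ gives
\[
\tr[\operatorname{adj}(U-z)\,U']=-z\Delta'(\beta_*),
\]
which is bounded away from zero. The adjugate thus has rank one. If $\xi,\eta\neq0$, it is a bounded multiple of $\xi\eta/(|\xi||\eta|)$. Hence $|\eta U'\xi|\ge c|\xi||\eta|$, and Eq.~\eqref{cur} forces
\[
\min(|\xi|,|\eta|)\le C'e_N .
\]

If every normalized right eigenvector at $z$ has $|\xi|\le C'e_N$, then Eq.~\eqref{bulk} shows that $z$ is a skin multiplier. Otherwise every normalized left eigenvector has $|\eta|\le C'e_N$, and the pairing shows that $1/z$ is a skin multiplier. \hfill$\square$

\section{Self-Intersections of the Bloch Loop}
\label{app:loop}

Here we prove Proposition~\ref{prop2}. The idea of extracting a common right factor of two holomorphic functions is that of Eremenko and Rubel \cite{ER}.

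After conjugation by $\operatorname{diag}(1,\beta^{1/2})$ or its inverse, the entries of $h$ are $O(|\beta|^{1/2}+|\beta|^{-1/2})$. Thus, for complex $k$,
\begin{equation}\label{growth}
\ln|\Delta(e^{ik})|\le Ce^{|k|/2}.
\end{equation}

Put $\Delta^\sharp(\beta)=\overline{\Delta(1/\bar\beta)}$, which equals $\overline\Delta$ on the unit circle, and let $\Phi=(\Delta,\Delta^\sharp)$. Near each $\beta\in\mathbb C^*$, the map $\Phi$ traces an irreducible germ of a curve in $\mathbb C^2$. These germs, with their local uniformizing parameters, form a connected Riemann surface $X$, which is part of the analytic configuration of Weierstrass \cite{Weyl}. We have
\[
\Phi=(\varphi_1,\varphi_2)\circ W,
\]
where $W:\mathbb C^*\to X$ assigns to $\beta$ its germ, and $(\varphi_1,\varphi_2)$ is holomorphic and locally injective on $X$.

The surface $X$ is noncompact, since $\varphi_1$ is nonconstant. It is not covered by the disc, since $k\mapsto W(e^{ik})$ is a nonconstant map from $\mathbb C$ to $X$. By uniformization, $X$ is $\mathbb C$ or $\mathbb C^*$.

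If $X=\mathbb C$, then $\varphi_1^p\varphi_2\varphi_1'$ has an entire primitive. All $\mathcal A_p$ then vanish, contrary to the hypothesis. Hence $X=\mathbb C^*$, and $W=\beta^me^{Y(\beta)}$ with $Y$ holomorphic on $\mathbb C^*$. We can write $\Delta(e^{ik})=f(G(k))$, where
\[
G(k)=imk+Y(e^{ik})-Y(1),\quad f(y)=\varphi_1(e^{Y(1)+y}).
\]

Let $\mathsf M(r,f)=\max_{|y|\le r}|f(y)|$. The P\'olya--Clunie inequality \cite{Clunie} states that, for entire $f$ and $G$ with $G(0)=0$ and for $0<\sigma<1$,
\[
\mathsf M(r,f\circ G)\ge\mathsf M\Big(\tfrac{(1-\sigma)^2}{4\sigma}\,\mathsf M(\sigma r,G),\,f\Big).
\]
Cauchy's estimate for a nonzero Laurent coefficient of $\varphi_1$ gives $\mathsf M(r,f)\ge ce^r$ for large $r$. If $Y$ were nonconstant, the same would hold for $G$. Taking $\sigma=3/4$ would give $\ln\mathsf M(r,f\circ G)\ge ce^{3r/4}$, contradicting Eq.~\eqref{growth}. Thus $W$ is a multiple of $\beta^m$, and the hypothesis gives $|m|=1$.

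It follows that $\Phi$ is locally injective, and that distinct points $\beta$ give distinct germs. Suppose that $Z$ were infinite. Since $\Delta'$ has finitely many zeros on the circle, there would be pairs $\beta_j\ne\beta_j'$ on the circle with $\Phi(\beta_j)=\Phi(\beta'_j)$, all these values being different. Pass to limits $\beta$ and $\beta'$. The case $\beta=\beta'$ contradicts local injectivity. The case $\beta\neq\beta'$ contradicts the fact that two distinct irreducible germs meet only at their center. \hfill$\square$

\section{Proof of the Criterion}
\label{app:thm}

\subsection{Weak-Drive Expansion}

Let $\beta=e^{ik}$. Write $h=h_0+FV(t)+O(F^2)$, with $V=\theta_1h_1+\theta_2h_2$ and
\[
h_1=J\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
h_2=-J\begin{pmatrix}0&i/\beta\\-i\beta&0\end{pmatrix}.
\]
We have $h_0^2=E^2$, with $E$ as in Eq.~\eqref{Ek}, and $\tr(h_0h_1h_2)=\lambda J^2\sin k$.

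At $F=0$ the discriminant is $\Delta_0=2\cos ET$. It is real, and $|\Delta_0|$ attains its maximum $2\cosh\gamma T$ only at $k=\pi$.

A single Dyson insertion of a Hermitian off-diagonal matrix $\tilde V$ contributes $-(\sin ET/E)\tr(h_0\int\tilde V\,dt)$, which is real. By periodicity and cyclicity of the trace, two insertions of $V$ contribute
\[
-\frac{F^2}2\int_0^T\!\!\int_0^T\tr\big[e^{-ih_0(T-\tau)}V(s+\tau)e^{-ih_0\tau}V(s)\big]d\tau\,ds .
\]
Insert $e^{-ih_0\tau}=\cos E\tau-ih_0\sin(E\tau)/E$. The terms with zero or two factors of $h_0$ are real. For the others, we use that the trace of a product of three traceless $2\times2$ matrices is totally antisymmetric. This yields $\operatorname{Im}\Delta=F^2g(k)+O(F^3)$, with
\begin{equation}\label{g}
g(k)=\lambda J^2\sin k\int_0^T\mathcal G(\tau)\,\frac{\sin E(T-2\tau)}{E}\,d\tau .
\end{equation}
For $\mathcal G\propto\sin\omega\tau$, we use
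\[
\int_0^T\sin\omega\tau\,\sin E(T-2\tau)\,d\tau=\frac{2\omega\sin ET}{\omega^2-4E^2}
\]
to obtain the formula in the main text.

The integral in Eq.~\eqref{g} is entire in $E^2$. By uniqueness of the sine transform, it vanishes identically only if $\mathcal G(\tau)=\mathcal G(T-\tau)$, that is, only if $\mathcal G$ is even.

\subsection{Extensive Number of Skin Modes}

Assume that $\mathcal G$ is not even. Since $\oint\Delta^{p+1}d\Delta=0$,
\[
\mathcal A_p=-2iF^2\int_{0}^{2\pi}\Delta_0^p\;g\,\partial_k\Delta_0\,dk+O(F^3).
\]
The function $g\,\partial_k\Delta_0$ is real analytic, not identically zero, and even about $k=\pi$. It therefore has a fixed sign in a punctured neighborhood of $\pi$. For large $p$ this neighborhood dominates the integral, so the integral is nonzero. Hence some $\mathcal A_p$ is a nonzero analytic function of $F$.

Because its maximum is unique, $\Delta_0$ is not a function of $\beta^m$ for any $m\ge2$. For each such $m$, some Laurent coefficient of $\Delta$ with index not divisible by $m$ is therefore a nonzero analytic function of $F$.

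The Hankel determinants $\mathsf H_n=\det(\mu_{i+j})_{i,j=0}^n$ are also analytic in $F$. They are positive at $F=0$, where the $\mu_p$ are the moments of a measure on the real line with infinite support.

We exclude the zeros of all these functions, which form a countable set. For every remaining $F$, Proposition~\ref{prop2} shows that $Z$ is finite.

Suppose that, for every $\delta>0$, the fraction of the $w_i$ at distance at least $\delta$ from $Z$ had lower limit zero. A subsequence of $\nu_N$ would then converge to a measure supported on $Z$, with moments $\mu_p$ by Lemma~\ref{lem2}. This would give $\mathsf H_{|Z|}=0$, a contradiction. So for some $\delta$ this fraction stays positive. By Proposition~\ref{prop1}, at least half of the corresponding multipliers are skin multipliers. This proves part (a).

\subsection{The Fraction One Half}

We bound the clustering of the $w_i$ by their logarithmic energy, in the spirit of Craig and Simon \cite{CS}.

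Continue to complex $F$, reading $u^*$ and $v^*$ as $-Je^{-iF\theta_{1,2}}$. Then $D_N$ is entire in $F$. Choose an open disc about $F=0$ that contains $I$. Choose $\Lambda>2$ such that $|w_i-w_j|\le\Lambda$ on its closure for all $N$. For $0<\delta<1$, define
\[
S_N(F)=\frac1{4N^2}\sum_{i,j}\ln\frac{\Lambda}{\max(|w_i-w_j|,2\delta)}\ \ge0 .
\]
Up to a constant, $-4N^2S_N$ is the average over $|\zeta|=2\delta$ of
\[
\ln|\det(D_N\otimes1-1\otimes D_N-\zeta)| .
\]
Hence $S_N$ is superharmonic in $F$.

By Eq.~\eqref{real}, $\lim_NS_N(0)$ is at most the average of $\ln[\Lambda/|\Delta_0(k)-\Delta_0(k')|]$ over $k$ and $k'$. This average is finite, because $\Delta_0$ is analytic and nonconstant, and it does not depend on $\delta$.

Consider the disc slit along $I$. Seen from $F=0$, its harmonic measure has a density bounded below on $I$. Superharmonicity thus gives $\int_IS_N\,dF\le C\,S_N(0)$.

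Let $m_N(F)$ be the largest fraction of the $w_i$ in an open disc of radius $\delta$. Then $S_N\ge m_N^2\ln(\Lambda/2\delta)$. For large $N$ we obtain
\begin{equation}\label{weg}
\int_Im_N^2\,dF\le\frac{C}{\ln(\Lambda/2\delta)},
\end{equation}
with $C$ independent of $\delta$.

Now choose $M$ so large that $|Z|\le M$ on all but a small part of $I$. Next choose $\delta$ so small that $M\int_Im_N\,dF$ is small for large $N$, using Eq.~\eqref{weg} and the Cauchy--Schwarz inequality. For each $F$ with $|Z|\le M$, Proposition~\ref{prop1} gives an integer $j$ such that
\[
\rho_N(1/j,j)\ge\tfrac12(1-Mm_N)\quad\text{for all }N .
\]
The set of $F$ satisfying this inequality increases with $j$. A single large $j$ therefore works on all but a small part of $I$. Integrating over $F$ proves part (b).

\subsection{Absence of the Skin Effect}

Under either hypothesis of part (c), $\Delta$ is real on the unit circle. In the first case, take the symmetry instant as the time origin. Then $\sigma_zh^\dagger(t)\sigma_z=-h(-t)$, so that $\sigma_zU^\dagger\sigma_z=U$. In the second case,
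\[
h_{12}=-2Je^{-ik/2}\cos(F\theta_1-k/2),
\]
and a constant diagonal conjugation makes $-ih$ a real matrix.

Since $\Delta_0$ is not constant, $\Delta$ is nonconstant outside a countable set of $F$. For these amplitudes, Eq.~\eqref{real} holds with $\nu$ free of atoms.

Fix $\kappa$ and $C$. Let $\mathcal S$ be the compact set of limit points, as $N\to\infty$, of the values $w$ belonging to skin multipliers. It suffices to show that $\mathcal S$ is countable. Then $\nu(\mathcal S)=0$, and Eq.~\eqref{real} gives $\rho_N\to0$.

Let $w\in\mathcal S$. Along a subsequence, at least half of the weight of the eigenvectors lies in, say, the left half of the chain. Equation~\eqref{skin} and Lemma~\ref{lem1} allow us to take a nonzero pointwise limit. It is an eigenvector, with eigenvalue $w$, of the operator $D_+$ of the semi-infinite chain, and it decays as $e^{-\kappa n}$.

Consider the space with norm $(\sum_ne^{2\sigma n}|\psi_n|^2)^{1/2}$, where $0\le\sigma<\kappa$. On it, $D_+$ is a Toeplitz operator with symbol $\Delta(e^{-\sigma}\beta)$ plus a compact operator. Thus $D_+-w$ is Fredholm for $w$ off the curve $\Gamma_\sigma=\{\Delta(\beta):|\beta|=e^{-\sigma}\}$. In each component of the complement of $\Gamma_\sigma$, the dimension of the kernel is constant outside a discrete set \cite{Kato}.

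The curve $\Gamma_0$ is a real segment, so its complement is connected and contains resolvent points. Hence $D_+$ has only countably many nonreal eigenvalues with square-summable eigenvectors. For $\sigma>0$, every component of the complement of $\Gamma_\sigma$ contains uncountably many nonreal points. The constant dimension is therefore zero, and only countably many $w\notin\Gamma_\sigma$ are eigenvalues in the weighted space.

Every $w$ lies off $\Gamma_\sigma$ for some rational $\sigma\in(0,\kappa)$, because $\Delta=w$ has finitely many roots in a compact annulus. The right end is treated in the same way, so $\mathcal S$ is countable. \hfill$\square$

\section{Weak Tunneling}
\label{app:weak}

\subsection{Expansion of the Discriminant}

Only even numbers of hops contribute to $\tr U$. The two-hop terms that start on $A$ and on $B$ combine, by periodicity, into
\[
-e^{\gamma T}\int_0^T\!\!\int_0^Te^{-\lambda\tau}h_{12}(s+\tau)\,h_{21}(s)\,d\tau\,ds .
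\]
Collecting the powers of $\beta$ gives Eqs.~\eqref{Dexp} and \eqref{tR}. The remainder is uniform on compact annuli.

For the harmonic drive, the average of $v(s+\tau)u(s)/J^2$ over $s$ is
\[
\Jb_0\big(\sqrt{a^2+b^2-2ab\sin\omega\tau}\,\big).
\]
By Graf's addition theorem \cite{Watson}, this equals
\[
\Jb_0(a)\Jb_0(b)+2\sum_{m\ge1}\Jb_m(a)\Jb_m(b)\cos m(\omega\tau-\tfrac\pi2).
\]
For $t_L$, the sign of $\sin\omega\tau$ is reversed. Integrating against $e^{-\lambda\tau}$ gives Eqs.~\eqref{kappa}--\eqref{Q}.

\subsection{Proof of Theorem~\ref{thm3}}

Put $x=(2\cosh\gamma T-w)/\varepsilon^2$, and let $\zeta_{1,2}$ be the roots of
\[
t_R\zeta^2+(t_0-x)\zeta+t_L=0 .
\]
For finite $\mu\le\kappa_0$, let $\mathcal E_\mu$ be the filled ellipse traced by $t_0+t_R/\beta+t_L\beta$ on $|\beta|=e^\mu$. These ellipses shrink as $\mu$ increases, and $x\in\mathcal E_\mu$ implies $|\zeta_{1,2}|\le e^{-\mu}$. If $\kappa_0<\infty$, then $\mathcal E_{\kappa_0}$ is a segment, on which $|\zeta_{1,2}|=e^{-\kappa_0}$.

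Take $\mu=\kappa_0$ if $\kappa_0$ is finite, and any $\mu>\kappa_-$ otherwise. Apply Lemma~\ref{lem2} with $r=e^\mu$. Since $\mathcal E_\mu$ is convex, Eq.~\eqref{Dexp} shows that, for small $\varepsilon$, all but boundedly many $x_i$ lie in any prescribed neighborhood of $\mathcal E_\mu$. We may therefore assume
\begin{equation}\label{roots}
|\zeta_{1,2}|e^{\kappa_-}\le1-c ,
\end{equation}
and, when $\kappa_0$ is finite, $|\zeta_{1,2}|^{-1}e^{-\kappa_+}\le1-c$. Here $c$ does not depend on $\varepsilon$.

Up to two hops, $D_N$ differs from the Toeplitz matrix with symbol $\Delta$ only through the excursions $A_1\to B_0\to A_1$ and $B_N\to A_{N+1}\to B_N$. With $\psi_0=\psi_{N+1}=0$, the equation $D_N\psi=w\psi$ thus reads
\begin{equation}\label{rec}
t_R\psi_{n-1}+(t_0-x)\psi_n+t_L\psi_{n+1}=r_n+b_n .
\end{equation}
The term $b_n$ vanishes for $1<n<N$, and satisfies $|b_1|\le C|\psi_1|$ and $|b_N|\le C|\psi_N|$. The term $r$ collects the paths with three or more hops.

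Use the norm $\|\psi\|_-^2=\sum_ne^{2\kappa_-(N-n)}|\psi_n|^2$. The Dyson bound gives $\|r\|_-\le C\varepsilon\|\psi\|_-$, uniformly in $N$. The shift $(\mathsf S\psi)_n=\psi_{n+1}$ has norm at most $e^{\kappa_-}$.

By Eq.~\eqref{rec}, the vector
\[
t_R(1-\zeta_1\mathsf S)(1-\zeta_2\mathsf S)\psi
\]
has entries $r_{n+1}+b_{n+1}$ for $n<N$, and $t_R\psi_N$ for $n=N$. In particular, $b_1$ does not appear. By Eq.~\eqref{roots}, each of the two factors has an inverse of norm at most $1/c$. Hence
\[
\|\psi\|_-\le C|\psi_N|+C\varepsilon\|\psi\|_- .
\]
For small $\varepsilon$ this gives Eq.~\eqref{right}.

The second bound follows in the same way from the other end. One uses the weight $e^{-\kappa_+n}$, the opposite shift and the roots $\zeta_{1,2}^{-1}$. For $|t_R|<|t_L|$, reverse the order of the cells. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor2}}

Here $a=b=\alpha$. For $0<\alpha\le j_0<2.41$, the ratios $q_m=\Jb_m(\alpha)/\Jb_{m-1}(\alpha)$ satisfy
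\[
q_m=\frac{\alpha}{2m-\alpha q_{m+1}},
\]
and they are positive and small for large $m$. Downward induction gives $0<q_m<0.44$ for $m\ge4$, then $0<q_3<0.49$ and $0<q_2<0.86$. Thus $0<\Jb_{m+2}/\Jb_m<0.43$ for all $m\ge1$, and
\[
(m+2)\Jb_{m+2}^2<m\Jb_m^2 .
\]

The sums in Eqs.~\eqref{P} and \eqref{Q} are therefore alternating series with strictly decreasing terms. So $Q>0$ on $(0,j_0]$, and $P<0$ at $\alpha=j_0$. The same argument shows that $\omega Q$ has a positive limit as $\lambda/\omega\to0$, while $\lambda P\to\Jb_0(\alpha)^2$. These are the limits used at the end of Sec.~\ref{sec:length}.

At $\alpha=0$ we have $P=1/\lambda$ and $Q=0$. Hence $P-Q$ vanishes at some $\alpha_*\in(0,j_0)$, where $P+Q=2Q>0$. Moreover, $PQ$ is positive for small $\alpha>0$ and negative at $j_0$. Theorem~\ref{thm3} now gives both statements. \hfill$\square$

\end{document}
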